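\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\AV}{\overline{\mathcal A}{}^{V}}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\tU}{\widetilde U}
\newcommand{\HH}{\mathbf H}
\newcommand{\KK}{\mathbf K}
\newcommand{\BB}{\mathbf B}
\newcommand{\DD}{\mathbf D}
\newcommand{\NN}{\mathbf N}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Degenerate intermediate Jacobians]{Degenerate intermediate Jacobians of cubic threefolds in all torus ranks}
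\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casalaina-Martin and Laza determined the boundary of the locus of intermediate Jacobians of cubic threefolds in the Satake compactification of $\calA_5$. We describe every point of its boundary in the second Voronoi compactification. There are five irreducible components, one of which had been overlooked. We also show that the monodromy forms of degenerations of cubic threefolds fill out five explicit cones, which determines the strata met by the locus in any toroidal compactification. Finally, we decide which degenerate intermediate Jacobians are Jacobians of stable curves.
\end{abstract}
\maketitle

\section{Introduction}

By the Torelli theorem of Clemens and Griffiths \cite{cg}, the moduli space $\calM$ of smooth cubic threefolds can be identified with a ten-dimensional locus $I\subset\calA_5$ of principally polarized abelian varieties (ppavs). Casalaina-Martin and Laza \cite[Thm.~1.1]{cml} proved that the boundary of $I$ in the Satake compactification has three components: hyperelliptic Jacobians of genus five, products of an elliptic curve with a genus four Jacobian having a vanishing theta null, and Jacobians of genus four. The Satake compactification retains only the compact part of a degeneration, and the corresponding problem for toroidal compactifications was left open in \cite[Rem.~5.7]{cml}.

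The main progress since then is due to Casalaina-Martin, Grushevsky, Hulek and Laza \cite{cmghl}, following \cite{gh}. They extended the period map to a morphism from the wonderful compactification $\tM$ of \cite{cml} to the second Voronoi compactification $\AV_5$, and studied the degenerations of torus rank one and two. Further cases were treated by Gwena \cite{gwena} and Havasi \cite{havasi}. The purpose of this paper is to describe the closure $\bar I\subset\AV_5$ completely.

To state the result, write $J(C)\in\AV_5$ for the image of a stable curve of genus five under the Torelli map. In Section \ref{seclinked} we extend this construction, by an explicit formula, to nodal curves equipped with some divisors that play the role of additional nodes. We call these divisors \emph{links}. Consider the sets of points associated with the following curves.
\begin{itemize}
\item[$\HH$:] Stable hyperelliptic curves of genus five.
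\item[$\KK$:] A stable curve in the closure of the theta null divisor of $\calM_4$, with a genus one tail attached.
\item[$\BB$:] A curve of $\overline\calM_{3,2}$ whose image in $\overline\calM_3$ is hyperelliptic, glued at both marked points to a curve of $\overline\calM_{1,2}$.
\item[$\DD$:] Three curves of $\overline\calM_{1,3}$, linked along their marked points.
\item[$\NN$:] A curve of bidegree $(3,3)$ on $\bP^1\times\bP^1$ with at worst nodes, with the difference of the two rulings as a link.
\end{itemize}

\begin{teo}\label{main1}
The boundary of $I$ in $\AV_5$ is
$$\partial I=\HH\cup\KK\cup\BB\cup\DD\cup\NN .$$
It has exactly five irreducible components, $\HH$, $\KK$, $\BB$, $\DD$ and the closure $\overline\NN$, each of dimension nine.
\end{teo}

The components $\HH$, $\KK$ and $\overline\NN$ lie over those of \cite{cml}, and $\BB$ was found in \cite{gh}. Theorems 0.3 and 0.4 of \cite{cmghl} assert that these four are the only components, and that the divisor of $\tM$ corresponding to $D_4$ singularities is contracted. \emph{These two assertions have to be corrected}: that divisor maps onto $\DD$, whose general point has torus rank two. This is shown in Proposition \ref{prod4} by means of an explicit pencil. The extension theorem of \cite{cmghl}, which we use, is not affected.

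Our second result does not refer to a particular compactification. After a base change, the period matrix of a degeneration of cubics has the form $\frac{\log t}{2\pi i}Q+(\text{holomorphic})$. The \emph{monodromy form} $Q$ is a positive semidefinite form on a lattice of rank five, well defined up to isomorphism and positive scaling. On the lattice $L=\bZ^6/\bZ(1,\dots,1)$, with coordinates $a_1,a_2,a_3,b_1,b_2,b_3$, put
\begin{gather*}
w_{ij}=(a_i-b_j)^2,\qquad u_i=(a_k-a_l)^2,\qquad v_i=(b_k-b_l)^2,\\
u=u_1+u_2+u_3,\qquad m=a_1+a_2+a_3-b_1-b_2-b_3,
\end{gather*}
where $\{i,k,l\}=\{1,2,3\}$. Define five simplicial cones of dimension ten by their generators:
\begin{align*}
\kappa_1&=\langle \text{all } w_{ij},\ m^2\rangle, &
\kappa_2&=\langle \text{all } w_{ij},\ u\rangle,\\
\kappa_3&=\langle w_{ij}\ (ij\ne11),\ u,\ u_1\rangle, &
\kappa_4&=\langle w_{ij}\ (ij\ne11,22),\ u,\ u_1,\ u_2\rangle,\\
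\kappa_5&=\langle w_{ij}\ (ij\ne11),\ u_1,\ v_1\rangle.
\end{align*}

\begin{teo}\label{main2}
A rational quadratic form on $L$ is the monodromy form of a degeneration of smooth cubic threefolds if and only if it is $\mathrm{GL}(L)$-equivalent to a form in $\kappa_1\cup\dots\cup\kappa_5$. Consequently, in any toroidal compactification of $\calA_5$, the closure of $I$ meets the stratum of a cone $\sigma$ if and only if the relative interior of $\sigma$ meets a translate of some $\kappa_i$.
\end{teo}

This solves the tropical Schottky problem for cubic threefolds. Lastly, it is observed in \cite{cml} that all boundary points of $I$ in the Satake compactification are limits of Jacobians. We determine how much of this remains true in $\AV_5$.

\begin{teo}\label{main3}
Let $\bar J_5\subset\AV_5$ be the closure of the Jacobian locus. Then $\bar I\cap\bar J_5=\HH\cup\KK\cup\BB$.
\end{teo}

All the cones that occur are matroidal, so by \cite{mv} Theorems \ref{main1} and \ref{main3} hold in the perfect cone compactification as well.

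Our main tool is projection from a singular point, as in \cite{cg,cm,cml}. Finkelnberg and Werner \cite{fw} used it to classify nodal cubics. After the preliminaries of Sections \ref{secmoduli} and \ref{seclinked}, we use it in Section \ref{secmon} to compute the limit attached to any nodal cubic. Its vanishing cycles form a subsystem of the matroid $R_{10}$, whose connection with the Segre cubic is due to Gwena \cite{gwena} (see also \cite{egs}). Splitting the other singularities into nodes then reduces the computation of monodromy to a question about subgraphs of $K_{3,3}$. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{secbound}, and Theorem \ref{main3} in Section \ref{secjac}.

\subsection{Notations and Conventions}
The ground field is $\bC$. A \emph{degeneration} is a family of cubic threefolds over a disc, smooth away from the origin; we make finite base changes freely. Statements in \cite{cml,cmghl} are numbered as in the arXiv versions.

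A set of linear forms generating the dual of a lattice is a \emph{unimodular system} if each linearly independent subset generates a primitive sublattice. We disregard signs, repetitions and the zero form. The \emph{system of a graph} consists of the forms $z_v-z_{v'}$, for the edges $vv'$, on integer valued functions $z$ on the vertices modulo locally constant ones. It is unimodular. The \emph{cone} of a system is spanned by the squares of its members.

\section{The moduli spaces}\label{secmoduli}

\subsection{Boundary points of the Voronoi compactification}\label{secvor}
We recall some standard facts \cite{amrt,nam,fc}. Let $\sigma$ be a cone of the second Voronoi fan and set $\Lambda=\bZ^g/\ker\sigma$. The points of the corresponding stratum are the limits
$$[\Omega,\sigma]=\lim_{y\to+\infty}(\Omega+iyQ),$$
where $Q$ is in the relative interior of $\sigma$, and $\Omega$ is a symmetric complex matrix with $\operatorname{Im}\Omega>0$ on $\ker\sigma$. The three blocks of $\Omega$ define a ppav $A$, a homomorphism $c:\Lambda\to A$, and a symmetric trivialization $\tau$ of the pull-back of the Poincar\'e biextension to $\Lambda\times\Lambda$. The point is equivalent to the isomorphism class of $(A,\Lambda,\sigma,c,\tau)$, with $\tau$ taken modulo $\exp(2\pi i\,\bC\sigma)$. The triple $(A,\Lambda,c)$ amounts to a semiabelian variety $G$, of \emph{torus rank} $\operatorname{rk}\Lambda$.

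If $\sigma$ spans all quadratic forms on $\Lambda$, then $\tau$ can be ignored. This applies in torus rank one, and also to
$$\Lambda_0=\{x\in\bZ^3:x_1+x_2+x_3=0\},\qquad \sigma_0=\langle x_1^2,x_2^2,x_3^2\rangle .$$
The cone of a unimodular system is a simplicial cone of the Voronoi fan \cite{mv}.

In any toroidal compactification, the limit of an arc lies in the stratum of the cone containing its monodromy form in the relative interior. A period map on the complement of a normal crossing divisor extends if and only if, at each point, the \emph{monodromy cone} spanned by the monodromy forms of the branches lies in a cone of the fan.

\subsection{The wonderful compactification}
By \cite{allcock}, a cubic threefold is GIT stable if and only if its singularities are of types $A_1,\dots,A_4$. The remaining points of the GIT quotient are the cubic with singularities $3D_4$, and a curve parametrizing the cubics with $2A_5$ or $2A_5+A_1$ and the chordal cubic. Every degeneration can be given a polystable central fiber \cite[Prop.~2.1]{shah}.

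The blow-up $\tM$ of the GIT quotient constructed in \cite{cml,cmghl} has normal crossing boundary, up to finite quotients, with irreducible components $D_{A_1},\dots,D_{A_5}$, $D_{D_4}$ and $D_h$. For $k\le4$ the general point of $D_{A_k}$ lies over a cubic with a single singularity, of type $A_k$. The divisor $D_{A_5}$ dominates the curve above, and $D_{D_4}$ lies over the $3D_4$ cubic. The fiber over the chordal cubic is contained in $D_h\cup D_{A_5}$. The points lying on $D_{A_1}$ only are the nodal cubics.

\begin{teo}\label{teoknown}
The following hold.
\begin{itemize}
\item[i)] The period map extends to a morphism $\calP:\tM\to\AV_5$ \textup{(\cite[Thm.~0.1]{cmghl})}.
\item[ii)] $\calP(D_h)=\HH$, $\calP(D_{A_2})=\KK$ and $\calP(D_{A_4})\subset\HH$ \textup{(\cite{col}, \cite[Thm.~6.3 and its proof]{cml})}.
\item[iii)] A general one-nodal cubic, with associated genus four curve $C$, maps to the point with $A=JC$, $\Lambda=\bZ$, and $c(1)$ the difference of the two $g^1_3$'s \textup{(\cite{cm,col2}, see also \cite{cmghl})}.
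\end{itemize}
\end{teo}

The references for ii) describe the images of the general points, which lie in $\calA_5$. This suffices, because $\HH$ and $\KK$, like $\BB$, are images of irreducible projective varieties under the Torelli morphism $\overline\calM_5\to\AV_5$.

\subsection{Local models}\label{seclocal}
We also need the local form of this construction \cite{dp,cml2,cmghl}. Let $X$ be a polystable cubic other than the chordal one, and let $\Phi=\bigsqcup\Phi_p$ be the root system of its singularities. A small neighborhood $U\subset\bP^{34}$ of $X$ maps smoothly to the product of the versal deformation spaces $\mathfrak h_p/W_p$ of the singular points. Pull $U$ back to $\prod\mathfrak h_p$ and take the minimal wonderful blow-up of the root arrangement. The result is a manifold $\tU$, proper and surjective over $U$.

The preimage of the discriminant is a normal crossing divisor, with a component $D_R$ for each irreducible parabolic subsystem $R\subset\Phi$. The general point of $D_R$ lies over a cubic with one singularity, of type $R$. The divisors indexed by a set $\calS$ meet if and only if $\calS$ is \emph{nested}: for some choice of simple roots, its members are connected subdiagrams, any two of which are either comparable, or disjoint and not adjacent. The intersection is then connected. Points over $X$ lie on every $D_{\Phi_p}$.

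For such a choice of simple roots there are vanishing cycles $\delta_\alpha\in H_3(X_t,\bZ)$, with $\delta_\alpha\cdot\delta_\beta=\pm1$ for adjacent vertices and $0$ otherwise. We regard them as linear forms through the intersection pairing. Pairwise nonadjacent vertices give the vanishing cycles of a nearby nodal cubic. The monodromy around $D_R$ is the product of the Picard--Lefschetz transformations of the vertices of $R$, raised to the Coxeter number. Up to a positive factor, its form is
\begin{equation}\label{eqQR}
Q_R=\begin{cases}
0,& R=A_{2k},\\
\rho^2,& R=A_{2k-1},\\
(\delta_1-\delta_2)^2+(\delta_2-\delta_3)^2+(\delta_3-\delta_1)^2,& R=D_4.
\end{cases}
\end{equation}
Here $\rho$ generates the radical of the vanishing lattice of $R$. For $D_4$, the $\delta_i$ belong to the three leaves, and are oriented to have intersection number $1$ with the central cycle. Indeed, double suspension changes the Picard--Lefschetz data only by a sign \cite{agv}, so \eqref{eqQR} can be checked on curve singularities. There it follows from the chain and star relations \cite{fm}, which express the monodromy by Dehn twists about the boundary of the Milnor fiber.

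\section{Linked curves and their Jacobians}\label{seclinked}

\subsection{The construction}
\begin{dfn}
A \emph{linked curve} $(C,D)$ is a projective curve $C$ with at worst nodes, possibly disconnected, together with nonzero divisors $D_1,\dots,D_n$ on its smooth locus. These links are required to have disjoint supports, each of even cardinality, and coefficients $\pm1$. Unless $C$ is connected, each connected component must meet a link.
\end{dfn}

Let $N$ be the normalization of $C$. For a node $s$ with preimages $s^\pm$, put $D_s=s^+-s^-$. Let $S$ be the set of all nodes and links. For $x\in\bZ^S$ write $D_x=\sum_s x_sD_s=\sum_{p\in N}x_p\,p$, and set
$$\Lambda=\{x\in\bZ^S: D_x\text{ has degree zero on each component of }N\}.$$
We assume that the coordinate forms $e_s(x)=x_s$ are a unimodular system on $\Lambda$, and let $\sigma$ be its cone. Put
\begin{equation}\label{eqdata}
A=JN,\qquad c(x)=\calO_N(D_x),\qquad \tau(x,y)=\prod_{p\ne q}E(p,q)^{x_py_q}.
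\end{equation}
Here $E$ is the prime form \cite{fay}, and $p,q$ run over points on a common component. In terms of matrices, $\Omega$ consists of the periods of $N$, the Abel--Jacobi sums of the $D_x$, and $\frac1{2\pi i}\log\tau$.

Interchanging $x$ and $y$ multiplies $\tau$ by $(-1)^{\sum x_py_p}$. This is $1$ because each $D_s$ has even support. Changing the local coordinate at a point of $D_s$ multiplies $\tau$ by a factor $\lambda^{x_sy_s}$. The remaining choices, of paths and of a homology basis, do not affect the isomorphism class. We thus obtain a point
$$J(C,D)\in\AV_g,\qquad g=\dim JN+\operatorname{rk}\Lambda ,$$
which varies algebraically in equisingular families. If $D_x$ and $D_y$ are disjoint, then $\tau(x,y)$ is their Deligne symbol and involves no ambiguity. For $D_x=\operatorname{div}f$ it is the number $f(D_y)$.

When there are no links, $\Lambda$ is the first homology of the dual graph, and this is the usual description of the Torelli map \cite{nam,alexeev}. More precisely, on the deformation space of a connected nodal curve, with smoothing parameters $t_s$, the period matrix is
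\begin{equation}\label{eqasy}
\sum_s\frac{\log t_s}{2\pi i}\,e_s^2+\Omega',
\end{equation}
where $\Omega'$ is holomorphic and $\Omega'(0)$ is given by \eqref{eqdata} (see also \cite{fay}, \cite[\S4]{hn}).

\begin{lem}\label{lemcont}
Let $(C_t,D_t)$ be a family of linked curves over a disc, whose central fiber has a unimodular system. Then $J(C_t,D_t)\to J(C_0,D_0)$ as $t\to0$.
\end{lem}
\begin{proof}
Glue the points of the links to fixed distinct points of an auxiliary $\bP^1$. This gives a family of connected nodal curves $C_t^+$. Apply \eqref{eqasy} at $C_0^+$ and at $C_t^+$. It shows that a matrix for $C_t^+$ is obtained from the expansion at $C^+_0$ by omitting the terms of the nodes that persist.

A matrix for $(C_t,D_t)$ is obtained from that of $C_t^+$ in two steps. First restrict to the cycles whose coefficients at the new nodes form a combination of the links. Then subtract the contribution of the auxiliary line, which depends only on these coefficients and not on $t$. Hence this matrix is $\sum\frac{\log t_s}{2\pi i}e_s^2+\Omega''(t)$, where the sum is over the smoothed nodes, $\Omega''$ is holomorphic, and $\Omega''(0)$ is a matrix for $(C_0,D_0)$. The cone of $(C_t,D_t)$ is the face of $\sigma$ spanned by the remaining $e_s^2$. In the toric chart of $\sigma$ these points converge to $[\Omega''(0),\sigma]$.
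\end{proof}

\subsection{Curves of bidegree $(3,3)$}
The set $\NN$ consists of the points $J(C,D)$, where $C$ has bidegree $(3,3)$ and at worst nodes, and $D=(\ell-\ell')|_C$ for general lines $\ell,\ell'$ of the two rulings. The independence of these lines will follow from Proposition \ref{pronodal}.

Let $R_{10}$ be the system formed by $m$ and the nine forms $a_i-b_j$ on $L$. Write $\bar a,\bar b$ for the averages of the $a_i$ and of the $b_j$. The six quantities $\bar a-a_i+m/3$ and $\bar b-b_j-m/3$ have sum zero, and up to sign the ten forms are the sums of three of them. So the symmetric group $S_6$ acts transitively on $R_{10}$, and \emph{any nine members of $R_{10}$ are isomorphic to the system of $K_{3,3}$}. In particular $R_{10}$ is unimodular.

\begin{lem}\label{lemr10}
If $C$ has $k$ nodes, then the $k+1$ forms $e_s$ of $(C,D)$ are isomorphic to $k+1$ distinct members of $R_{10}$.
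\end{lem}
\begin{proof}
Suppose first that $C$ is a union of six lines. With suitable orientations, $\Lambda$ is the lattice of $3\times3$ integer matrices whose row and column sums are all equal. The $e_s$ are the nine entries and the common sum. Let $P_i$ and $P_j'$ be the even and odd permutation matrices. Then $(a,b)\mapsto\sum a_iP_i-\sum b_jP_j'$ is an isomorphism $L\to\Lambda$. It identifies the entries with the $a_i-b_j$ and the common sum with $m$.

In general, distribute the six lines among the components of $C$ according to their bidegrees. A component of bidegree $(d,e)$ corresponds to a connected subgraph $K_{d,e}$ of the dual graph of the six lines, and the first Betti number of $K_{d,e}$ is the arithmetic genus of the component. Contract a connected spanning subgraph of each $K_{d,e}$, leaving as many loops as the component has nodes. This produces the dual graph of $C$, with the correct multidegree of $D$. Forgetting the coordinates of the contracted edges maps $L$ onto $\Lambda$, since a zero-chain of degree zero on a connected graph is a boundary.
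\end{proof}

\subsection{Triples of genus one curves}
Let $(E_j;p^j_1,p^j_2,p^j_3)\in\overline\calM_{1,3}$ for $j=1,2,3$. Let $E_0$ be a line with three marked points $p_i^0$, which serves only to make the supports even. We take
$$C=E_0\sqcup E_1\sqcup E_2\sqcup E_3,\qquad D_i=p_i^0+p_i^1+p_i^2+p_i^3\quad(i=1,2,3).$$

An element of $\Lambda$ consists of a vector $x\in\Lambda_0$ and, for each $j$, a flow on the dual graph of $E_j$ with values $x_i$ on the three legs. Each of these graphs has at most one cycle, so it can be drawn in a disc with the legs ending on the boundary. The flow along an edge is then the difference of potentials on the two adjacent regions. There are three outer regions, whose potentials $a_1,a_2,a_3$ are common to all $j$, and at most one inner region, with potential $b_j$. Thus the system is that of a graph, and we get a point $J(E_1,E_2,E_3)\in\AV_5$. These points form the set $\DD$.

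\begin{lem}\label{lemD}
The set $\DD$ is closed and irreducible of dimension nine. It contains every point with cone $\sigma_0$ whose compact part is a product of three elliptic curves.
\end{lem}
\begin{proof}
For smooth $E_j$ we have $(\Lambda,\sigma)=(\Lambda_0,\sigma_0)$, $A=E_1\times E_2\times E_3$, and
\begin{equation}\label{eqalpha}
c=(\alpha_1,\alpha_2,\alpha_3),\qquad \alpha_j(x)=\calO_{E_j}\Big(\sum_i x_ip_i^j\Big).
\end{equation}
The only restriction on $\alpha_j\in\operatorname{Hom}(\Lambda_0,E_j)$ is that it vanish on no root of $\Lambda_0$. So the smooth triples give a dense subset of the locus in the statement, which is irreducible of dimension $3+2\cdot3=9$. By Lemma \ref{lemcont} and the properness of $\overline\calM_{1,3}$, the closure of this subset is $\DD$.
\end{proof}

\section{The monodromy of degenerations of cubic threefolds}\label{secmon}

\subsection{Nodal cubics}
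A cubic with a double point $o$ has an equation $x_0q+f=0$, and an associated curve $C=\{q=f=0\}\subset\bP^3$. If the singularities are isolated and $\operatorname{rk}q\ge2$, then $\mathrm{Bl}_oX\cong\mathrm{Bl}_C\bP^3$, and the singularities of this threefold correspond, with their types, to those of $C$ \cite[Prop.~3.1]{cml}. In particular, cubics with $k+1$ nodes, one of them marked, correspond to curves of bidegree $(3,3)$ with $k$ nodes.

\begin{pro}\label{pronodal}
For a nodal cubic $X$ with associated curve $C$ we have $\calP(X)=J(C,D)$. The vanishing cycles of the nodes of $X$ generate a primitive sublattice of $H_3(X_t,\bZ)$, and are isomorphic to distinct members of $R_{10}$.
\end{pro}
\begin{proof}
For general smooth $C$ the first statement is Theorem \ref{teoknown} iii). It follows for all $C$ by smoothing, using Lemma \ref{lemcont} and the continuity of $\calP$.

Since $\calP$ is defined at $X$, the squares of the vanishing cycles $\delta_p$ lie in the cone $\sigma$ of $(C,D)$, and their sum lies in its interior. Thus $\Lambda^\vee$ is the saturation of the span of the $\delta_p$. The only rank one forms in $\sigma$ are multiples of the $e_s^2$, and $\sigma$ is simplicial. Hence each $\delta_p$ is a multiple of some $e_s$, and every $e_s$ occurs. Both sets have $k+1$ elements, so by Lemma \ref{lemr10} this is a bijection. Finally, each $\delta_p$ is primitive, since all vanishing cycles are conjugate under the global monodromy and two of them have intersection number one.
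\end{proof}

\subsection{The monodromy cones}
Let $\mathcal T$ be the union of the $\mathrm{GL}(L)$-translates of $\kappa_1,\dots,\kappa_5$. We call a cone \emph{outerplanar} if it is the cone of a subgraph of a triangulated hexagon.

\begin{lem}\label{lemouter}
Outerplanar cones are contained in $\mathcal T$. The cone of a stable hyperelliptic curve of genus five is outerplanar.
\end{lem}
\begin{proof}
Up to symmetry a hexagon has three triangulations. The zigzag is obtained from $\kappa_5$ by omitting $w_{22}$, and the fan from $\kappa_4$ by omitting $u$. Omitting $w_{33}$ from $\kappa_4$ gives the forms supported on the triangulation with inner triangle $a_1a_2a_3$, for which $a_1a_2$ has the least coefficient among the sides of that triangle. This condition can always be achieved by a rotation.

For the second statement (compare \cite{chan}), view the curve as the stable model of an admissible double cover of a rational curve with twelve marked points. Its nonzero vanishing cycles are lifts of loops around even subsets of the first eleven points. Any two of these subsets are disjoint or comparable. We can therefore order the points so that each subset is a union of consecutive pairs among $\{1,2\},\dots,\{9,10\}$. The five pairs give a basis $y_1,\dots,y_5$ of a primitive Lagrangian sublattice. With suitable orientations, the vanishing cycles are sums $y_i+\dots+y_j$ over intervals, any two disjoint or comparable. These are sides and noncrossing diagonals of a hexagon.
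\end{proof}

\begin{pro}\label{procones}
Let $X$ be polystable and not chordal. Each monodromy cone of $\tU$ is contained in $\mathcal T$, and in a cone of the Voronoi fan. In particular the period map extends to $\tU$. Conversely, each $\kappa_i$ is a monodromy cone for some $X$.
\end{pro}
\begin{proof}
It suffices to treat the points over $X$. Let $\calS$ be the nested set of such a point. By \eqref{eqQR} we may discard its members of type $A_{2k}$. We may then enlarge $\calS$, since this only enlarges the cone.

\smallskip
\noindent\textbf{Case 1.} \emph{All singularities of $X$ are of type $A$.}
Irreducible subsystems of $A_n$ correspond to subsets of $\{1,\dots,n+1\}$. So $\calS$ consists of sets of even cardinality, any two disjoint or comparable. Add pairs until each member is a union of pairs belonging to $\calS$, and order the indices so that all members are intervals. A maximal member then has a chain of vanishing cycles $\delta_1,\delta_1',\delta_2,\dots,\delta_{k-1}',\delta_k$, which we orient so that
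$$\delta_i'\cdot\delta_i=1,\qquad \delta_i'\cdot\delta_{i+1}=-1 .$$
Call $(\delta_1,\dots,\delta_k)$ a \emph{block}. By \eqref{eqQR}, the cone is spanned by the squares of sums $\delta_i+\dots+\delta_j$ over intervals in the blocks, any two disjoint or comparable.

The union $M$ of the blocks is the set of vanishing cycles of a nodal cubic, so $M\subset R_{10}$ by Proposition \ref{pronodal}. Pairing with the $\delta_i'$ shows that \emph{every linear relation in $M$ has constant coefficients on each block}.

If all blocks are singletons, the cone is a face of $\kappa_1$. Otherwise some vector $\delta_i'$ is annihilated by all but two members of $M$. Since $K_{3,3}$ is $3$-edge-connected, $M$ has at most eight elements, so it is the system of a proper subgraph $\Gamma\subset K_{3,3}$. Each block consists either of bridges or of coherently oriented edges in series. Without changing the system, we may reorder edges in series and arrange the bridges into a pendant path, so that each block is a directed path. Our cone is then the cone of a graph obtained from $\Gamma$ by adding noncrossing chords along these paths. In particular it is a Voronoi cone. The possibilities are as follows.
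\begin{itemize}
\item $b_1(\Gamma)\le1$. The new graph is outerplanar, with at most six vertices.
\item $b_1(\Gamma)=2$. Apart from bridges, $\Gamma$ consists of three paths with common ends, of lengths $(1,3,3)$ or $(2,2,2)$. In the first case the new graph is outerplanar. In the second case there is at most one bridge, and the only possible chord joins the common ends. The result embeds in the graph of $\kappa_5$: take the paths $a_2b_ja_3$, the chord $a_2a_3$ and the bridge $a_1b_2$.
\item $b_1(\Gamma)=3$. Then $\Gamma$ is $K_{3,3}$ minus an edge, say $a_1b_1$. The only edges in series form the paths $a_2b_1a_3$ and $b_2a_1b_3$. Their chords give $u_1$ and $v_1$, so the cone lies in $\kappa_5$.
\end{itemize}
By Lemma \ref{lemouter} the cone lies in $\mathcal T$ in all cases.

The Segre cubic gives $\kappa_1$. To get $\kappa_5$, take $x_0q+\ell_1\ell_2\ell_3$, where $q$ defines a quadric cone in $\bP^3$, the planes $\ell_2,\ell_3$ cut out two tangent smooth conics, and $\ell_1$ is a general plane through the vertex. The curve $C$ has a node at the vertex, a tacnode, and four further nodes. By \cite[Prop.~3.1, Cor.~3.2]{cml} the cubic has singularities $2A_3+4A_1$. Here $M$ has eight elements and two blocks of length two, so the cone is $\kappa_5$.

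\smallskip
\noindent\textbf{Case 2.} \emph{$X$ is the $3D_4$ cubic.}
For a suitable choice of simple roots, we may assume that the part of $\calS$ in each $D_4$ is one of the following:
\begin{itemize}
\item[(a)] $D_4$ and its three leaves;
\item[(b)] $D_4$, two leaves, and the $A_3$ joining them.
\end{itemize}
The nine leaves give the vanishing cycles of a nine-nodal cubic, and therefore the system of $K_{3,3}$. The central cycle of the $j$-th diagram pairs to $1$ with its own three leaves and to $0$ with the other six. So these three edges form a cut, which must be the star of a vertex. The three stars are disjoint, so their centers lie on one side of $K_{3,3}$. Call them $b_1,b_2,b_3$. The leaves of the $j$-th diagram are then $\epsilon_j(a_i-b_j)$, $i=1,2,3$, with a sign $\epsilon_j$ independent of $i$.

By \eqref{eqQR}, the $j$-th diagram contributes the generators $u,w_{1j},w_{2j},w_{3j}$ in case (a). In case (b), with the $i$-th leaf omitted, $w_{ij}$ is replaced by $u_i$. Hence the cone lies in the cone of a graph, and suitable choices give $\kappa_2$, $\kappa_3$ and $\kappa_4$.

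Now let $\sum\mu_{ij}w_{ij}+\sum\nu_iu_i$ be any form in the cone. Whenever $\nu_i>\min(\nu_1,\nu_2,\nu_3)$, some diagram $j$ is of type (b) with the $i$-th leaf omitted, and then $\mu_{ij}=0$. Distinct $i$ give distinct $j$. After permuting the $a$'s and the $b$'s, the form thus lies in $\kappa_2$, $\kappa_3$ or $\kappa_4$, according as there are zero, one or two such indices $i$.
\end{proof}

\section{The boundary of the intermediate Jacobian locus}\label{secbound}

\subsection{The contribution of the central fiber}
The semiabelian limit $G$ of a degeneration is the one attached to the integral mixed Hodge structure $W_3H^3_{\lim}(1)$. For a reduced curve $C$, let $G(C)$ be the semiabelian variety attached to $H^1(C,\bZ)$. It is $\Pic^0$ of the seminormalization of $C$.

\begin{lem}\label{lemH3}
Suppose that the central fiber $X$ of a degeneration has a unique singular point $o$, with $q$ of rank $2$ or $3$. Let $C$ be the associated curve. Then $G(C)$ is a subgroup of $G$, and its compact part is a direct factor of the ppav $A$.
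\end{lem}
\begin{proof}
We use integer coefficients. Put $X'=\mathrm{Bl}_oX=\mathrm{Bl}_C\bP^3$. The exceptional quadric over $o$ has $H^3=0$, and its $H^2$ is generated by the hyperplane class, which comes from $X'$. Hence $H^3(X)\cong H^3(X')$.

As $C$ is a complete intersection, the exceptional divisor $\iota:F\hookrightarrow X'$ over $C$ is a $\bP^1$-bundle $\pi:F\to C$. The exact sequence of the blow-up gives $H^3(X')\cong H^3(F)\cong H^1(C)(-1)$, as mixed Hodge structures. Up to sign the inverse is $\iota_*\pi^*$, and the projection formula shows that the cup products correspond up to sign.

The Milnor fiber of $o$ has $H^2=0$ and torsion free $H^3$. So the specialization map $H^3(X)\to H^3_{\lim}$ is injective with torsion free cokernel, which gives $G(C)\subset G$. This map preserves cup products, and the form on $\mathrm{Gr}^W_1H^1(C)$ is unimodular. That lattice is therefore an orthogonal direct summand of $\mathrm{Gr}^W_3H^3_{\lim}$.
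\end{proof}

\subsection{The fifth boundary component}
\begin{pro}\label{prod4}
The limits in $\AV_5$ of the degenerations to the $3D_4$ cubic are exactly the points of $\DD$.
\end{pro}
\begin{proof}
The fiber of $\tU$ over the $3D_4$ cubic is a product of three blow-ups of $\bP^3$. By Proposition \ref{procones} the set of limits is its image, and so is closed and irreducible of dimension at most nine. By Lemma \ref{lemD}, it suffices to show that this set contains $J(E_1,E_2,E_3)$ for a very general triple.

Embed $E_j$ as a plane cubic by the sum of its marked points. These points become collinear, so we can write the three equations as
$$g(y,z)+h_j(x_j,y,z)=0,\qquad x_j\mid h_j,$$
with a common binary cubic $g$ whose roots are the marked points. Consider the pencil
\begin{equation}\label{eqpencil}
X_t:\qquad x_1x_2x_3=t\,(g+h_1+h_2+h_3).
\end{equation}
Its general member is smooth, as one sees from the special case $h_j=x_j^3$. Substituting $tx_1$ for $x_1$ and dividing by $t$, we get a family, isomorphic to \eqref{eqpencil} for $t\neq0$, with central fiber
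$$Y_1:\qquad x_1x_2x_3=g+h_2+h_3 .$$
At a singular point of $Y_1$ we have $x_2x_3=0$. Since $E_2$ and $E_3$ are smooth, the only singular point is the coordinate point of $x_1$. The associated curve is $C_1=E_2\cup E_3$, the two components being glued at their three marked points. Scaling $(x_1,x_2,x_3)$ by $(s^{-2},s,s)$ degenerates $Y_1$ to the $3D_4$ cubic $x_1x_2x_3=g$, which is therefore the GIT limit of the pencil. Rescaling $x_2$ instead gives a second central fiber $Y_2$, with curve $C_2=E_1\cup E_3$.

Let $(A,\Lambda,\sigma,c)$ be the limit of the pencil, and apply Lemma \ref{lemH3} to both $Y_1$ and $Y_2$. The $E_j$ are pairwise nonisogenous, and each is a direct factor of $A$. Moreover $\operatorname{rk}\Lambda\ge2$. As $\dim G=5$, it follows that $A=E_1\times E_2\times E_3$ and $\operatorname{rk}\Lambda=2$. Thus $G(C_1)$ and $G(C_2)$ are the full preimages in $G$ of $E_2\times E_3$ and $E_1\times E_3$. In the notation of \eqref{eqalpha}, we obtain isomorphisms $\phi_1,\phi_2:\Lambda\to\Lambda_0$ such that the components of $c$ satisfy
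$$c_j=\pm\alpha_j\circ\phi_i\qquad(j\ne i).$$
Since $\alpha_3$ is injective, $\phi_2=\pm\phi_1$. Identify $\Lambda$ with $\Lambda_0$ by $\phi_1$, and absorb the signs in automorphisms of the $E_j$. Then $c=(\alpha_1,\alpha_2,\alpha_3)$.

It remains to find $\sigma$. Let $(g,h_1,h_2,h_3)$ vary in the vector space of all such polynomials. Over a Zariski open subset, the groups $H^3_{\lim}$, together with their monodromy operators and the subgroups $H^3(Y_1)$, form local systems. So the monodromy form on $\Lambda_0$, the homology of the dual graph of $C_1$, is invariant under the fundamental group of this subset. That group induces all permutations of the roots of $g$. An $S_3$-invariant positive form on $\Lambda_0$ is a multiple of the sum of the three generators of $\sigma_0$. Hence $\sigma=\sigma_0$, and the limit is $J(E_1,E_2,E_3)$.
\end{proof}

\begin{rem}
Of the nine moduli, six are those of $Y_1$. The other three are those of the tail $E_1$ with its \emph{three} points of attachment. The Satake limit forgets all the marked points, but the extension class $c$ retains them.
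\end{rem}

\subsection{The divisors $D_{A_3}$ and $D_{A_5}$}
The first assertion below is contained in \cite[Thm.~0.4]{cmghl}. We include it because the same argument proves both.

\begin{pro}\label{proodd}
$\calP(D_{A_3})=\BB$ and $\calP(D_{A_5})\subset\HH$.
\end{pro}
\begin{proof}
Let $k=1$ or $2$. An arc through a general point of $D_{A_{2k+1}}$ can be lifted to a local model $\tU$, where it ends on a divisor $D_R$ with $R=A_{2k+1}$. The period map extends to $\tU$, so it suffices to compute it at a very general point of $D_R$. Such a point lies over a cubic $X$ whose only singularity is of type $A_{2k+1}$.

The curve $C$ associated to $X$ lies on a quadric cone, and its only singularity is an $A_{2k-1}$ at the vertex \cite[Cor.~3.2]{cml}. Let $N$ be its normalization and $p,p'\in N$ the points over the vertex. For $k=1$, $N$ is hyperelliptic of genus three, and the general two-pointed hyperelliptic curve occurs \cite[Cor.~3.3]{cml}. For $k=2$, projection from the vertex maps $N$ to a conic by sections of $K_N+p+p'$. This divisor therefore has even degree on each component, so $N$ is connected, of genus two. Then $K_N+p+p'\sim2K_N$, so $p$ and $p'$ are conjugate.

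Take an arc transverse to $D_R$ and project from a family of non-special lines. We get \'etale double covers of plane quintics inducing the same deformation of the singularity (\cite[\S3.2]{cml}, \cite{cmghl}), and $G$ is the Prym variety of their stable limit. The base of this limit consists of the normalized quintic and a tail
$$T:\quad y^2=\prod_{i=1}^{2k+2}(x-\lambda_i),$$
attached at its two points at infinity $r,r'$ \cite{has,cml2}. The $\lambda_i$ record the position of our point in the fiber of $D_R$ over $X$, so they are very general. The cover is trivial over $T$ and connected over the normalized quintic \cite[Lem.~5.1, proof of Prop.~5.2]{cml}. Hence $G$ has torus rank one. Placing a line bundle and its inverse on the two copies of $T$ embeds $G(T/r\sim r')$ in $G$.

By Lemma \ref{lemH3}, $G$ also contains $G(N/p\sim p')$, and $A=JN\times A'$ with $\dim A'=k$. As $T$ is very general, $\operatorname{Hom}(JT,JN)=0$ and $JT$ has only one principal polarization. So $A'=JT$, and up to signs $c(1)=(p-p',r-r')$. The limit is therefore $J(N\cup T)$, where $p,p'$ are glued to $r,r'$. For $k=1$ these points are dense in $\BB$. For $k=2$ the curve $N\cup T$ is hyperelliptic.
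\end{proof}

\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}
\begin{proof}[Proof of Theorem \ref{main1}]
We have $\bar I=\calP(\tM)$. The boundary points of $\tM$ that lie only on $D_{A_1}$ map onto $\NN$, by Proposition \ref{pronodal}. The union of the other six divisors maps onto $\HH\cup\KK\cup\BB\cup\DD$, by Theorem \ref{teoknown} and Propositions \ref{prod4} and \ref{proodd}. Each of these points has positive torus rank or is a product of Jacobians, so it is not in $I$ \cite{cg}.

The five closed sets are irreducible. They have dimension nine: for $\DD$ this is Lemma \ref{lemD}, for $\BB$ the data $(JN\times JT,\,p-p',\,r-r')$ depend on $5+1+2+1$ parameters, and the other cases are clear. They are distinguished by the torus rank and the compact part of their general points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take a degeneration with polystable central fiber $X$. If $X$ is not chordal, the arc lifts to $\tU$, and its form lies in $\mathcal T$ by Proposition \ref{procones}. If $X$ is chordal, the limit lies in $\calP(D_h\cup D_{A_5})=\HH$, and the form lies in $\mathcal T$ by Lemma \ref{lemouter}.

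Conversely, each $\kappa_i$ is a monodromy cone of some $\tU$. Up to scaling, any rational point of it is realized by an arc with suitable orders of contact with the branches of the boundary. The last statement follows from \S\ref{secvor}, since every point in the closure of $I$ is the limit of an arc.
\end{proof}

\begin{cor}
For $r=1,2,3,4,5$, the locus of points of $\bar I$ of torus rank $r$ has dimension $9,9,8,7,6$ respectively. Its part outside $\DD$ has dimension at most $10-r$.
\end{cor}
\begin{proof}
Every boundary divisor of $\tM$ other than $D_{D_4}$ has a monodromy form of rank at most one. So a point outside $D_{D_4}$ whose image has torus rank $r$ lies on at least $r$ branches of the boundary. This gives the second statement and, with Theorem \ref{main1}, the case $r=1$.

A point $J(E_1,E_2,E_3)$ has torus rank $r$ when exactly $r-2$ of the $E_j$ are not of compact type. Such triples have $11-r$ moduli. If $E_j$ is irreducible with a node $n$, then $\tau(n,\cdot)|_{\Lambda_0}$ is the homomorphism $\alpha_j:\Lambda_0\to\Pic^0(E_j)=\bC^*$. So $J$ is generically finite on these families.
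\end{proof}

\begin{rem}
The cones whose strata meet $\bar I$ are not closed under passing to faces. For example, $\kappa_2$ meets the interior of the cone of $K_{3,3}$ with the triangle $a_1a_2a_3$ added, but the stratum of $K_{3,3}$ with a single edge added is disjoint from $\bar I$. Indeed, $R_{10}$ contains no triangle, the graphs supporting $\kappa_3,\kappa_4,\kappa_5$ are planar, and a form of $\kappa_2$ with nonplanar support involves nine or twelve edges.
\end{rem}

\section{Relation to the Jacobian locus}\label{secjac}

The points of $\bar J_5$ are the $J(Y)$ with $Y\in\overline\calM_5$. Thus $\HH$, $\KK$ and $\BB$ lie in $\bar J_5$, and we have to examine $\DD$ and $\NN$.

\begin{lem}\label{lemsep}
If some $E_j$ has a separating node, then $J(E_1,E_2,E_3)\in\BB$.
\end{lem}
\begin{proof}
By Lemma \ref{lemcont} we may assume that $E_2$ and $E_3$ are smooth, and that $E_1$ is a smooth elliptic curve $E$ with a line attached at a point $q$. The cone is $\sigma_0$. Suppose that the line carries $p^1_1$ and $p^1_2$. Then $c_1(x)=x_3(p_3^1-q)$. The same data arise from the following stable curve: glue $E_2$ to $E_3$ at their first two marked points, and join their third points through $(E;p_3^1,q)$. Two elliptic curves glued at two points form a stable hyperelliptic curve of genus three, so the point is in $\BB$. If the line carries all three marked points, then $c_1=0$. This is the limit of the previous case as $q\to p^1_3$.
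\end{proof}

\begin{lem}\label{lemnot}
The following points do not lie in $\bar J_5$:
\begin{itemize}
\item[i)] $J(C,D)\in\NN$, where $C$ has at most one node;
\item[ii)] $J(E_1,E_2,E_3)$, where $E_1$ is irreducible and $E_2,E_3$ are smooth.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that the point equals $J(Y)$, and identify $\Lambda$ with the homology of the dual graph $\Gamma$ of $Y$. Since the cones agree, the nonzero forms given by the edges of $\Gamma$ are, up to sign, exactly the $e_s$.

i) The normalization $N$ of $C$ has genus four or three and a base point free $g^1_3$, so it is not hyperelliptic. By the Torelli theorem, the normalization of $Y$ consists of $N$ and rational curves. After composing with $-1$ if necessary, we may assume that the identification of compact parts is the identity of $JN$.

Let $d\in\Lambda$ be the basis vector of the link, and $n$ that of the node if there is one. They correspond to simple cycles of $\Gamma$ with no common edge, and hence with at most one common vertex. The two rulings cut out distinct complete pencils on $N$, so $c(d)\ne0$. Thus the cycle $d$ passes through $N$, at two distinct points $p,q$, and $c(d)=p-q$. If $n$ is present, it passes through $N$ at $n^+$ and $n^-$, because the difference map of $N$ is injective off the diagonal. In that case $p,q\notin\{n^+,n^-\}$, and only the component $N$ contributes to $\tau(n,d)$.

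By Abel's theorem, $c(d)$ and $\tau(n,d)$ together determine a class in $\Pic^0(C)$. So in both cases $\calO_C(D)\cong\calO_C(p-q)$. In terms of the line bundles $\xi,\xi'$ of the two rulings, this says that $\xi(q)\cong\xi'(p)$. Both $\xi$ and $\xi'$ are base point free with two sections, and $\xi\otimes\xi'=\omega_C$. Riemann--Roch gives $h^0(\xi(q))=1+h^0(\xi'(-q))=2$. The base divisor of this bundle is thus $q$, and by symmetry also $p$, a contradiction.

ii) Here $\Lambda=\Lambda_0$, or $\Lambda=\Lambda_0\oplus\bZ n$ if $E_1$ has a node. The edges of $\Gamma$ with forms $\pm x_i$ make up a subgraph $\Gamma_0$ consisting of three paths with two common ends. Its simple cycles are the roots of $\Lambda_0$. Each smooth $E_j$ is a vertex of $\Gamma$. As $\alpha_j$ vanishes on no root, this vertex lies on all three cycles, and so is one of the two ends. Therefore $E_1$ is nodal, and the ends are $E_2$ and $E_3$.

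The simple cycle $n$ has $c(n)=0$, so it avoids both ends. It meets $\Gamma_0$ in at most one vertex, since $b_1(\Gamma)=3$. Hence it is disjoint from some root $x$, and $\tau(n,x)=1$. But computed on $E_1$, the number $\tau(n,x)$ is the cross-ratio of four distinct points of $\bP^1$, and is not $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
All cones met by $\bar I$ are simplicial, so along $\bar I$ the space $\AV_5$ is locally a finite quotient of a manifold. Every irreducible component $Z$ of $\bar I\cap\bar J_5$ therefore has dimension at least $10+12-15=7$. By \cite{cg}, $Z\subset\partial I$.

Suppose that $Z\not\subset\HH\cup\KK\cup\BB$. By Theorem \ref{main1} and Lemmas \ref{lemsep} and \ref{lemnot}, the general point of $Z$ comes either from a curve of bidegree $(3,3)$ with $k\ge2$ nodes, or from a triple with a total of $k\ge2$ nodes, none of them separating. These form finitely many irreducible families, each with $9-k$ moduli. So $k=2$, and $Z$ is the closure of the image of an entire family.

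The two nodes of a two-nodal curve of bidegree $(3,3)$ do not lie on a common ruling, since that line would be a component and would produce a third node. We may therefore fix the two points. The curves singular at both form a linear system, which contains a union of six lines. Likewise, each of the families of triples specializes to the triple in which every $E_j$ is a triangle of lines with one marked point on each. By Lemma \ref{lemcont}, $Z$ contains the point attached to one of these two configurations. In both cases its system contains that of $K_{3,3}$. This is impossible: the system of a stable curve is cographic, as are all its subsystems, while the system of a nonplanar graph is not.
\end{proof}

\begin{thebibliography}{99}
\bibitem{alexeev} V. Alexeev, \emph{Compactified Jacobians and Torelli map}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004).
\bibitem{allcock} D. Allcock, \emph{The moduli space of cubic threefolds}, J. Algebraic Geom. \textbf{12} (2003).
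\bibitem{agv} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of differentiable maps, Vol. II}, Birkh\"auser, 1988.
\bibitem{amrt} A. Ash, D. Mumford, M. Rapoport and Y.-S. Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem{cmghl} S. Casalaina-Martin, S. Grushevsky, K. Hulek and R. Laza, \emph{Complete moduli of cubic threefolds and their intermediate Jacobians}, Proc. London Math. Soc. \textbf{122} (2021); arXiv:1510.08891.
\bibitem{cml} S. Casalaina-Martin and R. Laza, \emph{The moduli space of cubic threefolds via degenerations of the intermediate Jacobian}, J. Reine Angew. Math. \textbf{633} (2009), 29--65; arXiv:0710.5329.
\bibitem{cml2} S. Casalaina-Martin and R. Laza, \emph{Simultaneous semi-stable reduction for curves with ADE singularities}, Trans. Amer. Math. Soc. \textbf{365} (2013).
\bibitem{chan} M. Chan, \emph{Tropical hyperelliptic curves}, J. Algebraic Combin. \textbf{37} (2013).
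\bibitem{cg} C. H. Clemens and P. A. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. \textbf{95} (1972), 281--356.
\bibitem{col2} A. Collino, \emph{A cheap proof of the irrationality of most cubic threefolds}, Boll. Un. Mat. Ital. B \textbf{16} (1979).
\bibitem{col} A. Collino, \emph{The fundamental group of the Fano surface I, II}, Lecture Notes in Math. 947, Springer, 1982.
\bibitem{cm} A. Collino and J. P. Murre, \emph{The intermediate Jacobian of a cubic threefold with one ordinary double point I, II}, Indag. Math. \textbf{40} (1978).
\bibitem{dp} C. De Concini and C. Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. \textbf{1} (1995).
\bibitem{egs} P. Engel, O. de Gaay Fortman and S. Schreieder, \emph{Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.
\bibitem{fc} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
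\bibitem{fm} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.
\bibitem{fay} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.
\bibitem{fw} H. Finkelnberg and J. Werner, \emph{Small resolutions of nodal cubic threefolds}, Indag. Math. \textbf{51} (1989).
\bibitem{gh} S. Grushevsky and K. Hulek, \emph{The class of the locus of intermediate Jacobians of cubic threefolds}, Invent. Math. \textbf{190} (2012), 119--168.
\bibitem{gwena} T. Gwena, \emph{Degenerations of cubic threefolds and matroids}, Proc. Amer. Math. Soc. \textbf{133} (2005).
\bibitem{has} B. Hassett, \emph{Local stable reduction of plane curve singularities}, J. Reine Angew. Math. \textbf{520} (2000).
\bibitem{havasi} K. Havasi, \emph{Geometric realization of strata in the boundary of the intermediate Jacobian locus}, Ph.D. thesis, University of Colorado, 2016.
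\bibitem{hn} X. Hu and C. Norton, \emph{General variational formulas for Abelian differentials}, arXiv:1706.05366.
\bibitem{mv} M. Melo and F. Viviani, \emph{Comparing perfect and 2nd Voronoi decompositions: the matroidal locus}, Math. Ann. \textbf{354} (2012).
\bibitem{nam} Y. Namikawa, \emph{Toroidal compactification of Siegel spaces}, Lecture Notes in Math. 812, Springer, 1980.
\bibitem{shah} J. Shah, \emph{A complete moduli space for K3 surfaces of degree 2}, Ann. of Math. \textbf{112} (1980).
\end{thebibliography}

\end{document}
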